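\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb,times}
\usepackage{a4wide}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\field}{\mathbb{F}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\given}{\,\vert\,}
\newcommand{\mA}{\mathbf{A}}
\newcommand{\mB}{\mathbf{B}}
\newcommand{\mD}{\mathbf{D}}
\newcommand{\mI}{\mathbf{I}}
\newcommand{\mJ}{\mathbf{J}}
\newcommand{\mM}{\mathbf{M}}

\title[Ant processes as affine urn models]{Ant processes as affine urn models with multiple drawings: nonconvergence and universality}
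\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Urn model, ant process, random spanning tree, martingale, nonconvergence}
\subjclass[2020]{60K35, 60C05, 60G42, 34E15}

\begin{document}

\begin{abstract}
In the loop-erased ant process of Kious, Mailler and Schapira, successive random walks run from a nest to a food source in a finite graph, and each one reinforces its loop erasure. The normalized edge weights have been conjectured to converge almost surely on every graph, by these authors for one nest and by Mailler and Varin for several. We show that convergence fails for any number of nests, on suitable graphs with probability arbitrarily close to one. This follows from a universality theorem. Given any vector field with a trapping region, in any dimension, and any accuracy, there is a graph on which, with positive probability, the rescaled logarithms of the traffic through certain vertices follow the vector field forever, to that accuracy and in logarithmic time. The process is an urn with multiple drawings whose conditional expectation resembles the affine one of Kuba and Mahmoud, but with random coefficients. Each edge has an index, given by a random spanning forest, and a martingale ties its weight to its index at all times. We then build graphs whose indices interact in a prescribed way.
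\end{abstract}

\maketitle

\section{Introduction}
Linear reinforcement means that an option is chosen with probability proportional to the number of times it was chosen before. The mechanism goes back to the urn of Eggenberger and P\'olya~\cite{EP}, and it appears in models of contagion, learning and network growth; the survey~\cite{Pemantle} covers many of them. It is also the usual explanation for the trails laid by foraging ants~\cite{Goss}. The first question about such a model is whether the proportions of the options settle down.

Kuba and Mahmoud~\cite{KM} studied urns from which a whole sample of balls is drawn at each step. They identified the schemes in which the number $W_n$ of white balls has an \emph{affine} conditional expectation,
$$\E[W_n\given\field_{n-1}]=\alpha_nW_{n-1}+\beta_n .$$
For these schemes, multiplication by $g_n=(\alpha_1\cdots\alpha_n)^{-1}$ produces a martingale. When $\beta_n=0$ the martingale is $g_nW_n$ itself, and $W_n$ grows like $n^{\Lambda}$, where $\Lambda$ is the \emph{index} of the urn. A similar relation, with random coefficients, holds in a model in which the colours are the edges of a graph and the sample is a random path.

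\subsection{Ant processes}
Let $\G$ be a finite connected graph with two distinct marked vertices, the nest $N$ and the food $F$. Each edge $e$ starts with weight $W_e(0)=1$. Ant number $n+1$ performs a random walk from $N$, choosing each edge with probability proportional to its weight $W_e(n)$, until it reaches $F$. It then walks home, leaving each vertex by the edge through which it first entered that vertex. The way home is a simple path $\gamma_{n+1}$, the loop erasure of the reversed walk, and
\begin{equation}\label{eq:rec}
W_e(n+1)=W_e(n)+\ind(e\in\gamma_{n+1}).
\end{equation}
This is the \emph{loop-erased ant process} of Kious, Mailler and Schapira~\cite{KMS}. In the \emph{multi-nest} process of Mailler and Varin~\cite{MV} there are several nests, and each ant starts from one of them, chosen independently according to fixed probabilities.

Conjecture~1.1 of~\cite{KMS} asserts that $W_e(n)/n$ converges almost surely on every graph, and goes on to describe the support of the limit. It is proved there for series-parallel graphs. Mailler and Varin prove convergence for two nests on a triangle whose sides are series-parallel graphs. They conjecture that the multi-nest process converges on every graph, without proposing a form for the limit. Related models include the trace-reinforced process~\cite{KMS2} and the forward-loop-erased walk of Armfield and Mailler~\cite{AM}, for which the case of nest and food at distance two is solved.

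We disprove the convergence conjecture, for one nest and for several (Theorem~\ref{th:non}). More is true: by the choice of the graph alone, the traffic can be made to follow any prescribed differential equation with a trapping region, up to a prescribed error (Theorem~\ref{th:univ}).

Nonconvergence is known for reinforced processes whose rules contain a cycle of the rock--paper--scissors type; see for example~\cite{HJ,LL}. The ant process has no such rule and no parameters, and every ant performs a reversible walk. Results saying that a class of deterministic systems contains arbitrary dynamics were proved by Smale~\cite{Smale} for competing species, by Funahashi and Nakamura~\cite{FN} for recurrent neural networks, and by Andrade, Frongillo and Piliouras~\cite{AFP} for replicator dynamics. Theorem~\ref{th:univ} is a result of this kind for a stochastic process.

\subsection{Plan of the paper and notation}
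Section~\ref{sec:prelim} describes the law of the sample and fixes a notion of approximate solution. In Section~\ref{sec:affine} we show that
$$\E[W_e(n+1)\given\field_n]=\Bigl(1+\frac{R_n}{L}\,\Lambda_e(n)\Bigr)W_e(n),$$
where $L$ is a unit of length, $R_n$ is an effective resistance and $\Lambda_e(n)$ is the index of the edge. Unlike those in~\cite{KM}, these coefficients are random, but the martingale is still available. In Section~\ref{sec:design} we construct graphs in which all indices are close to $1$, and their deviations from $1$ reproduce a given vector field. The two theorems are stated and proved in Section~\ref{sec:limit}.

We write $\field_n$ for the $\sigma$-field generated by the first $n$ ants, $\ind$ for an indicator, and $|\cdot|$ for the Euclidean norm. For a vertex $u$, the number of paths among $\gamma_1,\dots,\gamma_n$ that visit $u$ is $D_u(n)$. We also use the functions
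$$\psi(x,y)=x+y-2xy,\qquad \varphi(t)=\frac1{1+e^{-t}}.$$
Two independent Bernoulli variables with means $x$ and $y$ differ with probability $\psi(x,y)$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Sampling scheme}\label{sec:sampling}
We use the weighted form of the Aldous--Broder theorem~\cite{Aldous,Broder}; see~\cite[Chapter~4]{LP}. For a random walk on a finite connected weighted graph, the edges of first entrance form a spanning tree, and the probability of each tree is proportional to the product of its edge weights. Hence, given $\field_n$, the path $\gamma_{n+1}$ is distributed as the path from $N$ to $F$ in this random tree. In particular, every simple path from $N$ to $F$ has positive probability.

Our graph $\G$ will be obtained from a connected simple graph $\Gamma$, the \emph{skeleton}, which contains $N$ and $F$. Each edge $e$ of $\Gamma$ is replaced by a path of $\ell_e=L\lambda_e$ edges, called a \emph{strand}. Here the $\lambda_e$ are positive rationals and $L$ is a common denominator. A simple path from $N$ to $F$ uses all of a strand or none of it. So the edges of a strand have a common weight, which we again denote by $W_e(n)$.

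A spanning tree of $\G$ omits at most one edge of each strand, and its complete strands form a spanning tree $T$ of $\Gamma$. The total weight of the trees that give $T$ is
$$\prod_{e\in T}W_e^{\ell_e}\prod_{e\notin T}\ell_eW_e^{\ell_e-1},$$
which is proportional to $\prod_{e\in T}W_e/\ell_e$. Thus $\gamma_{n+1}$ is the path from $N$ to $F$ in the random spanning tree of $\Gamma$ with conductances
$$C_e(n)=W_e(n)/\ell_e.$$

By a \emph{forest} we mean a spanning forest of $\Gamma$ with two trees, one rooted at $N$ and the other at $F$. Given positive conductances $c=(c_e)$, choose a forest with probability proportional to the product of its conductances. The \emph{side} $\theta_x$ of a vertex $x$ is $0$ in the tree of $N$ and $1$ in the tree of $F$. Put
$$h_x(c)=\P(\theta_x=1),\qquad q_{xy}(c)=\P(\theta_x\ne\theta_y).$$
These quantities do not change when $c$ is multiplied by a constant. If $Z_1(c)$ and $Z_2(c)$ are the total weights of the spanning trees and of the forests, then $R(c)=Z_2(c)/Z_1(c)$ is the effective resistance between $N$ and $F$, by Kirchhoff's formula~\cite[Chapter~4]{LP}.

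\subsection{Approximate solutions}
Let $V\colon\R^d\to\R^d$ be continuous, $x_0\in\R^d$ and $\eta>0$. A \emph{solution of the triple} $(V,x_0,\eta)$ is a continuous, piecewise $C^1$ curve $x$, defined on $[0,T]$ or on $[0,\infty)$, such that
$$x(0)=x_0,\qquad |\dot x(t)-V(x(t))|\le\eta .$$
At break points the inequality is required of both one-sided derivatives. The triple is \emph{confined}, with radius $B>|x_0|$, if all its solutions stay in the open ball $|x|<B$. This is the case if $\langle V(x),x\rangle<-\eta B$ on the sphere $|x|=B$. So any continuous field on a ball is the restriction of the field of a confined triple.

A triple in $\R^{d'}$, $d'\ge d$, \emph{reproduces} a triple in $\R^d$ at scale $\delta>0$ if, for each solution $z$ of the former, $\delta^{-1}(z_1,\dots,z_d)$ is a solution of the latter. This relation is transitive, and the scales multiply. The next lemma is an elementary form of Tikhonov's elimination of fast variables~\cite{Tikhonov}.

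\begin{lemma}\label{lem:fast}
Let $(V,x_0,\eta)$ be confined with radius $B$. Each of the following triples is confined and reproduces it at scale $1$.
\begin{enumerate}
\item[(i)] The triple $(V',x_0,\eta/2)$, if $V'$ is continuous and $|V'(x)-V(x)|\le\eta/2$ for $|x|\le B$.
\item[(ii)] The triple $\bigl((V_1,\nu^2V_2),(x_0,Y(x_0)),\eta/2\bigr)$ in $\R^d\times\R^k$, for all large $\nu$, if $V_1$ and $V_2$ are continuous, $Y\colon\R^d\to\R^k$ is $C^1$, and for $|x|\le B$ and $y\ne Y(x)$,
$$|V_1(x,Y(x))-V(x)|\le\eta/4,\qquad \langle V_2(x,y),\,y-Y(x)\rangle<0.$$
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), a solution of the new triple is a solution of the old one up to and including the first time at which $|x|=B$. So there is no such time.

In (ii), choose $\rho>0$ so that $|V_1(x,y)-V(x)|\le\eta/2$ on the compact set where $|x|\le B$ and $|y-Y(x)|\le\rho$. Suppose that a solution reaches the boundary of this set, and consider the first time it does. Up to that time $x$ is a solution of the old triple. Hence $|x|<B$, and so $|y-Y(x)|=\rho$ at that time. By compactness, the left derivative of $|y-Y(x)|^2$ is then at most $-K_1\nu^2+K_2$, where $K_1>0$ and $K_2$ depend neither on $\nu$ nor on the solution. For large $\nu$ this is negative, which is impossible at a first hitting time.
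\end{proof}

\section{Affine expectation}\label{sec:affine}

\subsection{The index of an edge}
We call
$$\Lambda_e(c)=q_e(c)/\lambda_e$$
the \emph{index} of the edge $e$ of $\Gamma$. We abbreviate $\Lambda_e(n)=\Lambda_e(C(n))$ and $R_n=R(C(n))$.

\begin{prop}\label{prop:affine}
For every edge $e$ of $\Gamma$ and every $n\ge0$,
$$\E[W_e(n+1)\given\field_n]=\Bigl(1+\frac{R_n}{L}\,\Lambda_e(n)\Bigr)W_e(n).$$
\end{prop}

\begin{proof}
Deleting $e$ is a bijection from the spanning trees whose path from $N$ to $F$ contains $e$ to the forests in which the ends of $e$ are on different sides. Hence, with $c=C(n)$,
$$\P(e\in\gamma_{n+1}\given\field_n)=\frac{c_e\,Z_2(c)\,q_e(c)}{Z_1(c)}=\frac{W_e(n)}{L\lambda_e}\,R_n\,q_e(c).$$
Now use~\eqref{eq:rec}.
\end{proof}

\begin{example}\label{ex:route}
Suppose that a vertex $i$ is adjacent to both $N$ and $F$. Then $q_{Ni}=h_i$ and $q_{iF}=1-h_i$, so
\begin{equation}\label{eq:route}
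q_{Ni}(c)+q_{iF}(c)=1\qquad\text{for all }c.
\end{equation}
If $\Gamma$ consists only of $k$ such routes, each with $\lambda_{Ni}+\lambda_{iF}=1$, then all indices $\Lambda_e(n)$ equal $1$ and $R_n=L/(n+k)$. This is the classical P\'olya urn with $k$ colours.
\end{example}

A \emph{post} is a vertex $i$ with exactly three neighbours: $N$, $F$ and a third vertex $u$. For a post we write
$$a_i=c_{Ni},\qquad b_i=c_{iF},\qquad c_i=c_{iu},\qquad A_i=a_i+b_i,\qquad m_i=b_i/A_i,$$
and we let $\pi_i$ be the probability that $i$ is the parent of $u$ in the forest.

\begin{lemma}\label{lem:post}
For a post $i$ with third neighbour $u$,
$$h_i=m_i+\frac{c_i}{A_i+c_i}\,(h_u-m_i),\qquad
q_{iu}=\frac{A_i}{A_i+c_i}\bigl(\psi(m_i,h_u)-\pi_i\,\psi(m_i,m_i)\bigr).$$
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the event that $i$ is the parent of $u$. Given $\mathcal E$, we have $\theta_u=\theta_i$, and this side is $1$ with probability $m_i$. Thus $\E[\theta_u\ind(\mathcal E^c)]=h_u-\pi_im_i$. Given $\mathcal E^c$, the vertex $i$ is a leaf. Its parent is then $N$, $F$ or $u$ with probabilities proportional to $a_i$, $b_i$ and $c_i$, independently of the rest of the forest. Therefore
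$$h_i=\pi_im_i+\frac{(1-\pi_i)b_i+c_i(h_u-\pi_im_i)}{A_i+c_i},\qquad
q_{iu}=\frac{A_i}{A_i+c_i}\,\E\bigl[\psi(m_i,\theta_u)\ind(\mathcal E^c)\bigr].$$
The first expression simplifies to the stated one. So does the second, since $\psi$ is affine in its second argument.
\end{proof}

\subsection{Martingale structure}
As in~\cite{KM}, dividing $W_e(n)$ by the product of the factors in Proposition~\ref{prop:affine} gives a martingale. We use a related martingale, the compensated sum of the relative increments of $W_e$. Such sums of reciprocal weights are a familiar tool for reinforced walks; see for instance~\cite{Tarres}. For fixed $n_0$ put
$$g_e(n)=\exp\Bigl(-\sum_{j=n_0}^{n-1}\frac{R_j}{L}\,\Lambda_e(j)\Bigr),\qquad n\ge n_0.$$

\begin{prop}\label{prop:mart}
Let $\kappa>0$. On the event $W_e(n_0)\ge2/\kappa$,
$$\P\Bigl(\sup_{n\ge n_0}\Bigl|\log\frac{g_e(n)W_e(n)}{W_e(n_0)}\Bigr|>\kappa\ \Big|\ \field_{n_0}\Bigr)\le\frac{8}{\kappa^2\,W_e(n_0)}.$$
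\end{prop}

\begin{proof}
Condition on $\field_{n_0}$ and write $y=W_e(n_0)$. By~\eqref{eq:rec},
$$H_n:=\sum_{j=n_0}^{n-1}\frac{\ind(e\in\gamma_{j+1})}{W_e(j)}=\sum_{k=y}^{W_e(n)-1}\frac1k .$$
By Proposition~\ref{prop:affine}, $H_n+\log g_e(n)$ is a martingale starting at $0$. Its second moment is at most
$$\E\sum_{j\ge n_0}\frac{\ind(e\in\gamma_{j+1})}{W_e(j)^2}\le\sum_{k\ge y}\frac1{k^2}\le\frac2y .$$
By Doob's inequality, its absolute value ever exceeds $\kappa/2$ with probability at most $8/(\kappa^2y)$. Finally,
$$0\le H_n-\log\frac{W_e(n)}{y}\le\sum_{k\ge y}\frac1{2k^2}\le\frac1y\le\frac\kappa2 .\qedhere$$
\end{proof}

This estimate is uniform over the whole future. That matters because the dynamics below has conserved quantities. The set we want the process to stay in is therefore not an attractor, and the usual attractor theorems of stochastic approximation~\cite{Benaim} do not apply directly.

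\section{Graphs with prescribed indices}\label{sec:design}

\subsection{Sigmoidal systems}
Let $\calH$ be a finite simple graph whose vertices, called \emph{nodes}, are divided into a set $U$ of \emph{free} nodes and a set $P$ of \emph{fixed} nodes. Each fixed node has exactly one neighbour, and that neighbour is free. The edges of $\calH$ are called \emph{links}. Suppose we are given
\begin{itemize}
\item a rational \emph{level} $s_w$ for each node $w$;
\item a rational $\tau_{uw}=\tau_{wu}>0$ for each link $uw$;
\item a rational $r_u$ for each free node $u$, and a real constant $\xi_p$ for each fixed node $p$.
\end{itemize}
The associated \emph{sigmoidal field} on $\R^U$ is
\begin{equation}\label{eq:sig}
\Phi_u(\xi)=r_u+\sum_{w\sim u}\tau_{uw}\,(s_w-s_u)\,\varphi(\xi_w-\xi_u),\qquad u\in U.
\end{equation}
These are the fields that the ants will follow directly. They suffice for all others.

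\begin{prop}\label{prop:sig}
Every confined triple is reproduced, at some scale, by a confined triple whose field is sigmoidal.
\end{prop}

\begin{proof}
Call a field $f$ \emph{diagonal} if it is continuous and $f_u(z)$ depends only on $z_u$. We proceed in three steps. In each, $(V,x_0,\eta)$ is the triple at hand and $B$ is its radius. The first step is the usual approximation by a recurrent network, as in~\cite{FN}. The second uses the analogue of the gyrator of circuit synthesis~\cite{Tellegen}.

\emph{Step 1: reduction to a diagonal field plus a linear one.}
By the Stone--Weierstrass theorem there are finitely many vectors $\alpha_k,\beta_k\in\R^d$ such that
$$\Bigl|V(x)-\sum_k\beta_ke^{\langle\alpha_k,x\rangle}\Bigr|\le\eta/4\qquad\text{for }|x|\le B.$$
Let $\Theta\colon\R\to\R$ be continuous, strictly increasing, and equal to the logarithm on an interval containing all the values $e^{\langle\alpha_k,x\rangle}$ with $|x|\le B$. Apply Lemma~\ref{lem:fast}(ii) with
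$$V_1(x,y)=\sum_k\beta_ky_k,\qquad (V_2)_k(x,y)=\langle\alpha_k,x\rangle-\Theta(y_k),\qquad Y_k(x)=e^{\langle\alpha_k,x\rangle}.$$
The sign condition holds because $(V_2)_k=\Theta(Y_k(x))-\Theta(y_k)$ for $|x|\le B$. The resulting field has the form $f(z)+\mM z$ on some $\R^{d'}$, with $f$ diagonal.

\emph{Step 2: reduction to an antisymmetric matrix with ordered signs.}
Let $V(z)=f(z)+\mM z$. Give coordinate $u$ the level $s_u=u$, for $1\le u\le d'$. We introduce new coordinates $y$, a matrix $\mB$ with rows indexed by the old coordinates and columns by the new ones, and an antisymmetric matrix $\mJ$ on the new coordinates. All entries not specified below are zero. For each pair $u<v$, write $\mM_{uv}=S+T$ and $\mM_{vu}=S-T$.
\begin{itemize}
\item If $S<0$, add a coordinate $w$ with $\mB_{uw}=\mB_{vw}=\sqrt{-S}$ and $s_w=d'+1$.
\item If $S>0$, add a coordinate $w$ with $\mB_{uw}=-\mB_{vw}=\sqrt S$ and $s_w=u+\frac12$.
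\item If $T\ne0$, add two further coordinates $w,w'$ with $\mB_{uw}=\mB_{vw'}=\sqrt{2|T|}$ and $\mJ_{ww'}=-\mJ_{w'w}=-\operatorname{sgn}T$. Their levels are $s_w=d'+2$ and $s_{w'}=s_w+\mJ_{ww'}$.
\end{itemize}
The matrix $(\mI-\mJ)^{-1}$ is block diagonal. It equals $1$ on each single new coordinate and $\frac12(\mI+\mJ)$ on each pair. So the coordinates added for $u<v$ contribute $S+T$ to the entry $(u,v)$ of $-\mB(\mI-\mJ)^{-1}\mB^{\top}$, and $S-T$ to the entry $(v,u)$. They contribute to no other off-diagonal entry. Hence
$$-\mB(\mI-\mJ)^{-1}\mB^{\top}=\mM+\mD$$
for a diagonal matrix $\mD$. Apply Lemma~\ref{lem:fast}(ii) with
$$V_1=f(z)-\mD z+\mB y,\qquad V_2=-\mB^\top z-(\mI-\mJ)y,\qquad Y(z)=-(\mI-\mJ)^{-1}\mB^\top z .$$
Indeed $V_1(z,Y(z))=V(z)$ and $\langle V_2,y-Y\rangle=-|y-Y|^2$. Take $\nu\ge1$ large, substitute $y=\nu y'$, and divide the tolerance by $\nu$. In the variables $(z,y')$ the field is the sum of a diagonal field and the linear field with matrix
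$$\mA=\begin{pmatrix}0&\nu\mB\\-\nu\mB^\top&\nu^2\mJ\end{pmatrix}.$$
This matrix is antisymmetric. By the choice of levels, each nonzero entry $\mA_{uw}$ has the same strict sign as $s_w-s_u$.

\emph{Step 3: reduction to a sigmoidal field.}
Let $V(z)=f(z)+\mA z$ be as produced by Step~2. Its coordinates are the free nodes. Whenever $\mA_{uw}\neq0$, link $u$ and $w$ and put $\tau_{uw}=4\mA_{uw}/(s_w-s_u)$, which is positive and symmetric. The substitution $\xi=\delta z$ gives the field $\delta f(\xi/\delta)+\mA\xi$, with tolerance $\delta\eta$ and radius $\delta B$. Since $4\varphi(t)=2+t+\OO(t^3)$, for $|\xi|\le\delta B$ we have
$$\sum_w\tau_{uw}(s_w-s_u)\varphi(\xi_w-\xi_u)=(\mA\xi)_u+(2-\xi_u)\sum_w\mA_{uw}+\OO(\delta^3).$$
Fix $\delta$ so small that the vector of errors has norm at most $\delta\eta/8$. It remains to approximate, for each $u$, the continuous function
$$t\mapsto\delta f_u(t/\delta)-(2-t)\sum_w\mA_{uw}\qquad\text{on }[-\delta B,\delta B].$$

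We have $\varphi(\log a-t)=a/(a+e^t)$ for $a>0$. Consider the closed linear span of these functions and the constants, in the uniform norm on the interval. It contains all derivatives of $(a+e^t)^{-1}$ with respect to $a$. So it contains all polynomials in $(1+e^t)^{-1}$, and hence all continuous functions. The function above can therefore be approximated arbitrarily well by a finite sum $r_u+\sum_p\beta_p\varphi(\xi_p-t)$ with all $\beta_p\neq0$. For each term attach a fixed node $p$ to $u$, with $\tau_{up}=|\beta_p|$ and $s_p=s_u+\operatorname{sgn}\beta_p$.

Finally, move the numbers $r_u$ and $\tau_{uw}$ slightly to make them rational. The total error can be kept below $\delta\eta/2$, and Lemma~\ref{lem:fast}(i) completes the proof.
\end{proof}

\subsection{Construction of the graph}\label{sec:graph}
From now on fix a confined triple $(\Phi,\xi^0,\eta')$ with radius $B$, where $\Phi$ is given by~\eqref{eq:sig}. Let $\eps$ be small, with $1/\eps$ an integer. \emph{All constants implied by $\OO(\cdot)$ below depend only on this triple, on $B$, and on the data defining $\Phi$.}

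The skeleton $\Gamma$ is built from $\calH$ as follows. For each free node $u$ add a set $I_u$ of $\eps^{-3}$ new vertices, and join each of them to $u$ by an edge called a \emph{leg}. Then add $N$ and $F$, and join both to every vertex of $P\cup\bigcup_uI_u$. The vertices of this last set are posts, and from now on the word refers to them only. Put
$$v_w=\tfrac14+\tfrac34\eps s_w\quad\text{for each node }w,\qquad v_i=v_u\quad\text{for }i\in I_u .$$
The relative lengths are
\begin{align*}
\lambda_{Ni}&=v_i,\qquad\lambda_{iF}=1-v_i&&\text{for each post }i,\\
\lambda_{iu}&=\psi(v_u,v_u)\,(1-\eps^2r_u)&&\text{for each leg }iu,\\
\lambda_{uw}&=\psi(v_u,v_w)\,(1-\eps\tau_{uw})&&\text{for each link }uw.
\end{align*}
They are rational, and lie in $[\frac15,1]$ for small $\eps$. This defines the graph $\G$.

The idea is as follows. A free node $u$ takes its side from one of many nearly independent posts. This makes its legs almost neutral, with index close to $1$. A link to a node of another level shifts $h_u$ slightly, and thereby shifts the index of all the legs of $u$. The strength of each link adjusts quickly to the total conductances at its two ends, and this produces the sigmoid in~\eqref{eq:sig}.

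For conductances $c$ on $\Gamma$ define
$$\xi_u=\log\sum_{i\in I_u}c_i\quad(u\in U),\qquad
z_{uw}=\frac{c_{uw}}{\eps}\bigl(e^{-\xi_u}+e^{-\xi_w}\bigr)\quad(uw\text{ a link}).$$
For a fixed node $p$, the symbol $\xi_p$ remains the constant in~\eqref{eq:sig}. The \emph{initial state} $c^0$ is determined by the conditions $m_i=v_i$ for all posts, $z_{uw}=\tau_{uw}$ for all links, and
$$A_i=\eps^{-1},\quad c_i=\eps^3e^{\xi^0_u}\quad(i\in I_u),\qquad A_p=e^{\xi_p}\quad(p\in P).$$
Let $\calR$ be the set of all $c$ such that
\begin{enumerate}
\item[(a)] for each post, $a_i^{v_i}b_i^{1-v_i}$ has the same value as at $c^0$;
\item[(b)] $|m_i-v_i|\le\eps^4$ for $i\in\bigcup_uI_u$, and $|m_p-v_p|\le\eps^{3/2}$ for $p\in P$;
\item[(c)] $c_i\le2c_j$ whenever $i$ and $j$ belong to the same set $I_u$;
\item[(d)] $|z_{uw}-\tau_{uw}|\le\eps^{1/4}$ for each link;
\item[(e)] $|(\xi_u)_{u\in U}|\le B$.
\end{enumerate}
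At $c^0$ all these inequalities are strict.

\subsection{Asymptotic expansion of the indices}
Let $c\in\calR$. Since $a_i^{v_i}b_i^{1-v_i}=A_i(1-m_i)^{v_i}m_i^{1-v_i}$, conditions (a) and (b) give
\begin{equation}\label{eq:size}
A_i=A_i^0\bigl(1+\OO(\eps^{3/2})\bigr),\qquad a_i=a_i^0\bigl(1+\OO(\eps^{3/2})\bigr)
\end{equation}
for every post, where the superscript refers to $c^0$. Conditions (c)--(e) then give, for $i\in I_u$ and for every link $uw$,
\begin{equation}\label{eq:small}
\tfrac12\eps^3\le c_ie^{-\xi_u}\le2\eps^3,\qquad c_i/A_i=\OO(\eps^4),\qquad c_{uw}=\OO(\eps).
\end{equation}

\begin{lemma}\label{lem:index}
For small $\eps$ the following hold uniformly for $c\in\calR$.
\begin{enumerate}
\item[(i)] $h_i=m_i+\OO(\eps^5)$ for $i\in\bigcup_uI_u$, and $h_p=m_p+\OO(\eps^2)$ for $p\in P$.
\item[(ii)] $\Lambda_{uw}=1+\eps(\tau_{uw}-z_{uw})+\OO(\eps^{3/2})$ for each link $uw$.
\item[(iii)] $\Lambda_{iu}=1+\eps^2\Phi_u(\xi)+\OO(\eps^{9/4})$ for $i\in I_u$.
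\item[(iv)] If $i,j\in I_u$ and $c_i=2c_j$, then $\Lambda_{iu}-\Lambda_{ju}\le-\eps^3/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first sum out the vertices of the sets $I_u$. For a free node $u$ and $i\in I_u$ put
$$k_i=\frac{c_iA_i}{A_i+c_i},\qquad A_u=\sum_{i\in I_u}k_i,\qquad m_u=\frac1{A_u}\sum_{i\in I_u}k_im_i .$$
Now $A_w$ and $m_w$ are defined for all nodes. By (b), \eqref{eq:size} and~\eqref{eq:small},
\begin{equation}\label{eq:nodes}
A_w=e^{\xi_w}\bigl(1+\OO(\eps^{3/2})\bigr),\qquad
m_w=v_w+\begin{cases}\OO(\eps^4),&w\in U,\\ \OO(\eps^{3/2}),&w\in P.\end{cases}
\end{equation}

Call a node \emph{grounded} in a forest if its parent is not a node. Otherwise draw an arrow from the node to its parent. A vertex $i\in I_u$ contributes the factor $A_i+c_i$ to the sum over forests if it is a leaf. If it is the parent of $u$, then $i$ and $u$ together contribute $c_iA_i$. Divide the sum by the product of the $A_i+c_i$ over $i\in\bigcup_uI_u$, and by the product of the $A_w$ over all nodes. This yields the following description.
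\begin{itemize}
\item An acyclic configuration of arrows on $\calH$, with at most one arrow out of each node, has probability proportional to the product of $\alpha_{uw}=c_{uw}/A_u$ over its arrows $u\to w$.
\item Given the arrows, the grounded nodes $w$ have independent sides with means $m_w$. Every other node has the side of the grounded node to which its arrows lead.
\item Given that $u\in U$ is grounded, its parent is $i\in I_u$ with probability $k_i/A_u$.
\end{itemize}
By~\eqref{eq:nodes} and the definition of $z_{uw}$,
\begin{equation}\label{eq:alpha}
\alpha_{uw}=\eps\,z_{uw}\,\varphi(\xi_w-\xi_u)\bigl(1+\OO(\eps^{3/2})\bigr)=\OO(\eps).
\end{equation}
The number of configurations does not depend on $\eps$. So the configuration consisting of the single arrow $u\to w$ has probability $\alpha_{uw}+\OO(\eps^2)$, and there are two or more arrows with probability $\OO(\eps^2)$. Note also that the numbers $m_w$ all lie within $\OO(\eps)$ of each other.

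Let $u$ be free. Given the arrows, the mean of $\theta_u$ differs from $m_u$ by $\OO(\eps)$, and equals $m_u$ if $u$ is grounded. Hence, by~\eqref{eq:nodes}, \eqref{eq:alpha} and (d),
\begin{equation}\label{eq:h}
\begin{split}
h_u&=m_u+\sum_{w\sim u}\alpha_{uw}(m_w-m_u)+\OO(\eps^3)\\
&=v_u+\tfrac34\eps^2\bigl(\Phi_u(\xi)-r_u\bigr)+\OO(\eps^{9/4}).
\end{split}
\end{equation}
In particular $h_u-m_i=\OO(\eps)$ for every post $i$ adjacent to $u$. Part (i) follows from Lemma~\ref{lem:post}, because $c_i/A_i$ is $\OO(\eps^4)$ for $i\in I_u$ and $\OO(\eps)$ for $i\in P$.

Next let $uw$ be a link. If there are no arrows, then $\theta_u\ne\theta_w$ with probability $\psi(m_u,m_w)$. If the only arrow is $u\to w$ or $w\to u$, this probability is $0$. For any other single arrow, $u$ and $w$ lead to different grounded nodes, and the probability is $\psi(m_u,m_w)+\OO(\eps)$. Using $\varphi(t)+\varphi(-t)=1$, we get
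\begin{align*}
q_{uw}&=\psi(m_u,m_w)(1-\alpha_{uw}-\alpha_{wu})+\OO(\eps^2)\\
&=\psi(v_u,v_w)(1-\eps z_{uw})+\OO(\eps^{3/2}).
\end{align*}
Division by $\lambda_{uw}$ gives (ii).

Finally let $i\in I_u$. The node $u$ is grounded with probability $1-\OO(\eps)$, so
\begin{equation}\label{eq:pi}
\pi_i=c_ie^{-\xi_u}\bigl(1+\OO(\eps)\bigr)=\OO(\eps^3).
\end{equation}
By Lemma~\ref{lem:post}, (b) and~\eqref{eq:small},
$$q_{iu}=\psi(v_u,h_u)-\pi_i\,\psi(v_u,v_u)+\OO(\eps^4).$$
Since $\psi(v_u,h_u)=\psi(v_u,v_u)+(1-2v_u)(h_u-v_u)$, this means that
\begin{equation}\label{eq:leg}
\Lambda_{iu}=\frac1{1-\eps^2r_u}\Bigl(1+\frac{1-2v_u}{2v_u(1-v_u)}\,(h_u-v_u)-\pi_i\Bigr)+\OO(\eps^4).
\end{equation}
The coefficient of $h_u-v_u$ in the bracket is $\frac43+\OO(\eps)$. So~\eqref{eq:h} and~\eqref{eq:pi} give (iii). If $c_i=2c_j$, then~\eqref{eq:small} and~\eqref{eq:pi} show that $\pi_i-\pi_j\ge\frac12\eps^3(1-\OO(\eps))$. In~\eqref{eq:leg}, only $\pi_i$ and the error term depend on $i$, and (iv) follows.
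\end{proof}

\subsection{Perturbed orbits}
A \emph{perturbed orbit} is a continuous curve $c(t)$, $t\ge0$, of positive conductances with $c(0)=c^0$ and
\begin{equation}\label{eq:orbit}
\frac{d}{dt}\log c_e(t)=\frac{\hat q_e(t)}{\lambda_e}-1 .
\end{equation}
Here the functions $\hat q_e$ are piecewise constant, with finitely many jumps on bounded intervals, and are required to satisfy
\begin{equation}\label{eq:pert}
|\hat q_e(t)-q_e(c(t))|\le\eps^5\ \text{ for each edge},\qquad \hat q_{Ni}(t)+\hat q_{iF}(t)=1\ \text{ for each post}.
\end{equation}
By continuity, \eqref{eq:pert} holds for both one-sided limits at a jump.

\begin{prop}\label{prop:orbit}
For small $\eps$, every perturbed orbit stays in $\calR$, and $t\mapsto(\xi_u(t/\eps^2))_{u\in U}$ is a solution of $(\Phi,\xi^0,\eta')$.
\end{prop}

\begin{proof}
Condition (a) holds at all times, since
$$\frac{d}{dt}\bigl(v_i\log a_i+(1-v_i)\log b_i\bigr)=\hat q_{Ni}+\hat q_{iF}-1=0 .$$
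The derivative of $\xi_u$ is a convex combination of the derivatives of $\log c_i$, $i\in I_u$. So Lemma~\ref{lem:index}(iii) shows that, as long as $c(t)\in\calR$,
\begin{equation}\label{eq:slow}
\dot\xi_u=\eps^2\bigl(\Phi_u(\xi)+\OO(\eps^{1/4})\bigr).
\end{equation}
For small $\eps$, the rescaled curve is therefore a solution of $(\Phi,\xi^0,\eta')$ for as long as the orbit stays in $\calR$.

Suppose that one of the inequalities (b)--(e) becomes an equality, and let $t^*>0$ be the first time this happens. It is not (e), because the triple is confined with radius $B$. In the other cases we compute left derivatives at $t^*$. For a post $i$,
$$\frac{d}{dt}\log\frac{m_i}{1-m_i}=\frac{\hat q_{iF}}{1-v_i}-\frac{\hat q_{Ni}}{v_i}=\frac{v_i-\hat q_{Ni}}{v_i(1-v_i)} .$$
By Lemma~\ref{lem:index}(i), the difference $\hat q_{Ni}-m_i$ is $\OO(\eps^5)$ if $i\notin P$ and $\OO(\eps^2)$ if $i\in P$. These errors are of smaller order than the respective bounds in (b). So if equality holds in (b), then $|m_i-v_i|$ has a negative left derivative. If $c_i=2c_j$ in (c), then Lemma~\ref{lem:index}(iv) gives
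$$\frac{d}{dt}\log\frac{c_i}{c_j}\le-\frac{\eps^3}4+\OO(\eps^5)<0 .$$
For a link, Lemma~\ref{lem:index}(ii) and~\eqref{eq:slow} give
$$\frac{d}{dt}\log z_{uw}=\eps(\tau_{uw}-z_{uw})+\OO(\eps^{3/2}).$$
If equality holds in (d), the first term has size $\eps^{5/4}$ and dominates, so $|z_{uw}-\tau_{uw}|$ has a negative left derivative. In each case the quantity that reaches its upper bound for the first time at $t^*$ has a negative left derivative there. This is a contradiction.
\end{proof}

\section{Limit theorems}\label{sec:limit}
We now return to the ants. We first bring the weights close to the initial state, and then use the martingales to show that they follow a perturbed orbit.

\subsection{Reaching the initial state}
Put $\chi_e=\lambda_ec^0_e$ for each edge of $\Gamma$.

\begin{lemma}\label{lem:reach}
For small $\eps$, the vector $\chi$ is a nonnegative linear combination of indicator vectors of simple paths from $N$ to $F$ in $\Gamma$.
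\end{lemma}

\begin{proof}
A \emph{crossing} is a simple path between two distinct posts whose inner vertices are free nodes. We first write the restriction of $\chi$ to the legs and links as a combination of crossings. For a link $uw$ between free nodes, spread the mass $\chi_{uw}$ evenly over the crossings $i,u,w,j$ with $i\in I_u$ and $j\in I_w$. For a link $pu$ with $p\in P$, spread $\chi_{pu}$ evenly over the crossings $p,u,i$ with $i\in I_u$. All legs at $u$ have now received the same mass, which is $\OO(\eps^4)$. Their common value of $\chi$ is of exact order $\eps^3$. So the remainder is positive, and it can be supplied by equal masses on the crossings $i,u,j$ with distinct $i,j\in I_u$.

A crossing between $i$ and $j$ extends to two simple paths, $N,i,\dots,j,F$ and $N,j,\dots,i,F$. Give each half of the mass of the crossing. If $u$ is the third neighbour of a post $i$, then each of the edges $Ni$ and $iF$ receives $\chi_{iu}/2=\OO(\eps)$ in this way. On the other hand,
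$$\chi_{Ni}=\chi_{iF}=v_i(1-v_i)A_i^0$$
is bounded away from $0$. The difference is supplied by the path $N,i,F$.
\end{proof}

\subsection{Universality}
Recall that $D_u(n)/n$ is the proportion of the first $n$ ants that go home through $u$.

\begin{theorem}\label{th:univ}
Let $(V,x_0,\eta)$ be a confined triple in $\R^d$. There exist a finite connected simple graph with a nest, a food source and vertices $u_1,\dots,u_d$, constants $\beta,\delta,\omega>0$, and an integer $n_0\ge1$, for which the following holds with positive probability in the loop-erased ant process. There is a solution $x\colon[0,\infty)\to\R^d$ of the triple such that
$$\Bigl|\frac1\delta\log\frac{D_{u_j}(n)}{\beta n}-x_j\Bigl(\omega\log\frac n{n_0}\Bigr)\Bigr|\le\eta\qquad\text{for all }n\ge n_0\text{ and }1\le j\le d,$$
and $\liminf_{n\to\infty}W_e(n)/n>0$ for every edge $e$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:sig}, a confined sigmoidal triple $(\Phi,\xi^0,\eta')$ reproduces $(V,x_0,\eta)$ at some scale $\delta$. Let $u_1,\dots,u_d$ be the free nodes that correspond to its first $d$ coordinates. Let $\G$ be the graph of Section~\ref{sec:graph}, with $\eps$ small. Write $|\Gamma|$ for the number of vertices of the skeleton, and choose $\kappa\in(0,\eps)$ with
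$$e^{6\kappa|\Gamma|}-1\le\eps^5 .$$

Write $\chi=\sum_\gamma\mu_\gamma\ind_\gamma$ as in Lemma~\ref{lem:reach}. Let $K$ be large and put $n_0=\sum_\gamma\lfloor K\mu_\gamma\rfloor$. With positive probability, exactly $\lfloor K\mu_\gamma\rfloor$ of the first $n_0$ ants use the path $\gamma$, for every $\gamma$. On this event $W_e(n_0)-K\chi_e$ is bounded uniformly in $K$. So we can fix $K$ so large that, for all $e$,
$$\Bigl|\log\frac{W_e(n_0)}{K\chi_e}\Bigr|\le\kappa,\qquad W_e(n_0)\ge\frac5\kappa,\qquad\text{and}\qquad\sum_{e'}\frac8{\kappa^2W_{e'}(n_0)}\le\frac12 .$$
By Proposition~\ref{prop:mart}, with conditional probability at least $\frac12$,
\begin{equation}\label{eq:good}
\Bigl|\log\frac{g_e(n)W_e(n)}{K\chi_e}\Bigr|\le2\kappa\qquad\text{for all }e\text{ and all }n\ge n_0 .
\end{equation}
The rest of the argument is deterministic and takes place on this event.

Define a clock by $t_n=\sum_{j=n_0}^{n-1}R_j/L$. The effective conductance is at most the total weight at $N$, so $R_j\ge1/(j+\deg N)$ and $t_n\to\infty$. A route $N,i,F$ consists of $L$ edges of $\G$, each of weight at least $5/\kappa$. By Rayleigh's monotonicity principle, $t_{j+1}-t_j\le\kappa/5$.

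Let $c(t)$ solve~\eqref{eq:orbit} with $c(0)=c^0$ and $\hat q_e(t)=q_e(C(j))$ for $t_j\le t<t_{j+1}$. Then $c_e(t_n)=c_e^0\,e^{-t_n}/g_e(n)$, and~\eqref{eq:good} becomes
\begin{equation}\label{eq:track}
e^{-2\kappa}\le\frac{W_e(n)}{K\,e^{t_n}\,\lambda_e\,c_e(t_n)}\le e^{2\kappa}.
\end{equation}
As $\lambda_e\ge\frac15$, the function $\log c_e$ varies by at most $\kappa$ on $[t_j,t_{j+1}]$. On this interval $c(t)$ therefore agrees with a constant multiple of $C(j)$, up to a factor between $e^{-3\kappa}$ and $e^{3\kappa}$ in each coordinate. A forest has fewer than $|\Gamma|$ edges. So the probabilities of any forest under $c(t)$ and under $C(j)$ differ by a factor of at most $e^{6\kappa|\Gamma|}$. This gives the first condition in~\eqref{eq:pert}, and the second is~\eqref{eq:route}. Thus $c$ is a perturbed orbit. By Proposition~\ref{prop:orbit} it stays in $\calR$, and
$$x_j(t)=\delta^{-1}\xi_{u_j}(t/\eps^2),\qquad 1\le j\le d,$$
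defines a solution of $(V,x_0,\eta)$.

It remains to express the clock and the $\xi_u$ through the numbers of ants. Note that $W_e(n)-1=W_e(n)(1+\OO(\eps))$ for $n\ge n_0$. Every ant uses exactly one edge at $N$. With $\Sigma=\sum_i\chi_{Ni}$, it follows from~\eqref{eq:size} and~\eqref{eq:track} that
$$n=\sum_i\bigl(W_{Ni}(n)-1\bigr)=K\Sigma\,e^{t_n}\bigl(1+\OO(\eps)\bigr).$$
Comparing with the case $n=n_0$, we get $t_n=\log(n/n_0)+\OO(\eps)$. A path through a free node $u$ uses exactly two edges at $u$. The legs have relative length $\frac38+\OO(\eps)$, and the links have conductance $\OO(\eps)$. So
$$D_u(n)=\frac12\sum_{e\ni u}\bigl(W_e(n)-1\bigr)=\frac3{16}\,K\,e^{t_n+\xi_u(t_n)}\bigl(1+\OO(\eps)\bigr).$$
Put $\beta=3/(16\Sigma)$ and $\omega=\eps^2$. Since $\dot\xi_u=\OO(\eps^2)$ by~\eqref{eq:slow},
$$\log\frac{D_{u_j}(n)}{\beta n}=\xi_{u_j}(t_n)+\OO(\eps)=\delta\,x_j\Bigl(\omega\log\frac n{n_0}\Bigr)+\OO(\eps).$$
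The scale $\delta$ and the implied constant were fixed before $\eps$. So the error is at most $\delta\eta$ when $\eps$ is small. Finally, for fixed $\eps$ all coordinates of $c$ are bounded away from $0$ on $\calR$. Together with~\eqref{eq:track}, this shows that $\liminf W_e(n)/n>0$.
\end{proof}

\subsection{Nonconvergence}
Applied to a planar field with a stable cycle, Theorem~\ref{th:univ} settles the convergence conjecture.

\begin{theorem}\label{th:non}
Let $p<1$. For any number $k\ge1$ of nests there is a finite connected simple graph with $k$ nests and one food source on which, whatever the probabilities of the nests, the loop-erased ant process satisfies
$$\P\Bigl(0<\liminf_{n\to\infty}\frac{W_e(n)}n<\limsup_{n\to\infty}\frac{W_e(n)}n\ \text{ for some edge }e\Bigr)\ge p .$$
\end{theorem}

\begin{proof}
In the plane take
$$V(x)=(1-|x|^2)\,x+(-x_2,x_1),\qquad x_0=(1,0),\qquad\eta=\tfrac1{10}.$$
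Along a solution, the derivative of $|x|$ is at least $\frac38-\frac1{10}$ when $|x|=\frac12$, and at most $-\frac{15}8+\frac1{10}$ when $|x|=\frac32$. So all solutions stay in the annulus $\frac12<|x|<\frac32$, and the triple is confined. In the annulus the angular velocity is at least $\frac45$. Hence a solution on $[0,\infty)$ has $x_1>\frac12$, and also $x_1<-\frac12$, at arbitrarily large times.

Let $\G$ be the graph given by Theorem~\ref{th:univ}, and let $p_0>0$ be the probability of the event in that theorem. Solutions are Lipschitz, and the gaps between the numbers $\log n$ tend to $0$. So on this event
$$\limsup_{n\to\infty}\log\frac{D_{u_1}(n)}n-\liminf_{n\to\infty}\log\frac{D_{u_1}(n)}n\ge\frac{4\delta}5 .$$
As $2D_{u_1}(n)=\sum_{e\ni u_1}(W_e(n)-1)$, the ratio $W_e(n)/n$ fails to converge for some edge $e$ at $u_1$. Its lower limit is positive by Theorem~\ref{th:univ}.

Now put $r$ copies of $\G$ in series, identifying the food of each copy with the nest of the next. The random spanning tree of the resulting graph is the union of independent random spanning trees of the copies. Its path from nest to food is the concatenation of their paths. By Section~\ref{sec:sampling}, the weights in the copies evolve as independent ant processes on $\G$. The event in the statement therefore has probability at least $1-(1-p_0)^r$, which exceeds $p$ for large $r$. This proves the case $k=1$.

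For $k\ge2$, glue any connected simple graph with at least $k$ vertices to the first nest $N$ of the series, at a single vertex, and place the $k$ nests anywhere in it. Every path from a nest to the food passes through $N$. By the same factorization of the spanning tree, its part after $N$ has the same conditional law as before. So the weights on the series evolve as they do with one nest.
\end{proof}

\section{Conclusion and Outlook}

\subsection{Summary}
The loop-erased ant process is an urn with multiple drawings whose conditional expectation is affine with predictable coefficients. The associated martingales reduce its long-run behaviour to that of the system $\frac d{dt}\log c_e=\Lambda_e(c)-1$. On suitable graphs this system imitates any confined vector field, so the normalized weights need not converge. Table~\ref{tab} lists the time scales used in the construction.

\begin{table}[htb]
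\begin{tabular}{|l|c|l|}
\hline
Quantity & Rate & Behaviour\\
\hline
ratio $m_i$ at a post & $1$ & held near $v_i$\\
strength $z_{uw}$ of a link & $\eps$ & held near $\tau_{uw}$\\
logarithmic size $\xi_u$ of a free node & $\eps^2$ & follows $\Phi$\\
ratio $c_i/c_j$ of two legs & $\eps^3$ & held in $[\frac12,2]$\\
size $a_i^{v_i}b_i^{1-v_i}$ of a route & $0$ & conserved\\
\hline
\end{tabular}
\medskip
\caption{Time scales, with respect to the clock $t\approx\log n$.}\label{tab}
\end{table}

\subsection{Almost-sure statements and smaller graphs}
Theorem~\ref{th:non} gives probabilities arbitrarily close to one. We do not know whether there is a graph on which convergence fails almost surely. In our graphs the constants $\xi_p$ are encoded in the sizes of certain routes. These sizes are set by the early ants, and other early histories lead to other vector fields.

The graphs are also very large, and the oscillations are slow and of small amplitude. It would be of interest to find a small example, and to decide whether convergence can fail on a planar graph.

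\subsection{Other reinforcement rules}
The proof uses the return rule only through the law of $\gamma_{n+1}$. By Wilson's algorithm~\cite[Chapter~4]{LP}, erasing the loops of the walk in chronological order gives the same law, so both theorems hold for that rule too. For the geodesic rule of~\cite{KMS}, in which the ant reinforces a shortest path within its trace, we have no analogue of the forest formula for the index. Our results say nothing about convergence in that model.

\end{document}
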